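\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\title[Class-forcing grounds need not be directed]{The class-forcing grounds of the universe are not necessarily downward directed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GAc}{\mathrm{GA}_{\mathrm{class}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
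\newcommand{\of}{\subseteq}
\newcommand{\forces}{\Vdash}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\begin{document}

\begin{abstract}
Usuba proved that the set-forcing grounds of the universe are downward directed, and hence that their intersection, the mantle, satisfies $\ZFC$. We show that neither conclusion extends to class forcing. If $\ZFC$ is consistent, then some model of $\ZFC$ is a class-forcing extension of each of two inner models, but of no model contained in both, and the intersection of all its class-forcing grounds violates the power set axiom. Both failures occur also for the pseudo-grounds, the inner models with the cover and approximation properties. In particular, the pseudo-mantle need not satisfy $\ZF$. Finally, the class-forcing analogue of Reitz's ground axiom is not first-order expressible. Our starting point is the observation of Hamkins and Reitz that class forcing cannot make a truth predicate definable.
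\end{abstract}

\maketitle

\section{Introduction}

The basic structural fact of set-theoretic geology was established by Usuba in 2017. Recall that an inner model $W$ is a \emph{ground} if the universe is a set-forcing extension of $W$, and that the \emph{mantle} is the intersection of the grounds.

\begin{theorem}[Usuba \cite{Usu17}]
Any two grounds, and indeed any set-indexed family of grounds, contain a common ground. The mantle is a model of $\ZFC$.
\end{theorem}

This confirmed the downward directed grounds hypothesis of Fuchs, Hamkins and Reitz \cite{FHR15}. Many of the standard models of set theory, however, are built by class forcing, and one would like a geology that can remove these layers too.

\begin{mainquestion*}
Does Usuba's theorem hold for class forcing? That is, are the grounds in this wider sense downward directed, and is their intersection a model of $\ZFC$, or at least of $\ZF$?
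\end{mainquestion*}

The question has two established readings. In the first, $W$ is a \emph{class-forcing ground} of $V$ if $V$ is a generic extension of $W$ by a class forcing that is definable in $W$ and has definable forcing relations there. Such grounds need not be definable in $V$ \cite{Ant18}. The second reading, introduced in \cite{FHR15} and studied further in \cite{Usu17}, uses instead the \emph{pseudo-grounds}, the inner models having the cover and approximation properties. These include the ground models of the usual Easton-support iterations. They are uniformly definable, and so their intersection, the \emph{pseudo-mantle}, is a definable class. As far as we know, the question has remained open on both readings. We answer it negatively on both.

\begin{maintheorem*}
Assume that $\ZFC$ is consistent.
\begin{enumerate}
\item There is a model of $\ZFC$ with two class-forcing grounds whose intersection contains no class-forcing ground.
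\item There is a model of $\ZFC$ with two pseudo-grounds whose intersection contains no pseudo-ground.
\end{enumerate}
In these models the intersection of all class-forcing grounds, respectively the pseudo-mantle, fails to satisfy the power set axiom.
\end{maintheorem*}

Geology began with Reitz's theorem \cite{Rei07} that the \emph{ground axiom}, which says that the universe has no proper ground, is expressed by a single first-order sentence. The corresponding question for class forcing goes back to the same work. Let $\GAc$ be the assertion that the universe has no proper class-forcing ground.

\begin{theorem}\label{T.GAintro}
If $\ZFC$ is consistent, then $\GAc$ is not expressed by any first-order sentence, even among countable models. Among arbitrary models it is not expressed by any first-order theory.
\end{theorem}

The closest earlier work is that of Hamkins and Reitz \cite{HR17}, who showed that $V$ need not be a class-forcing extension of $\HOD$ or of the mantle. They code a truth predicate for $L$ into the pattern of cardinals at which Cohen sets are added. Because Tarski's recursion has only one solution, all conditions in any forcing must agree about this predicate, and so it has to be definable in the ground model already. They use this to exclude particular candidate grounds. We use it as a constraint on all grounds at once. Every ground must be large enough to define truth, and we build a universe in which an inner model can be that large only by containing one of two specified reals. For pseudo-grounds, we replace the truth predicate by a family of partly erased Cohen sets, which every pseudo-ground must contain and therefore must well-order.

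Sections \ref{S.background} and \ref{S.construction} contain the background and a construction common to both examples. The main theorem is proved in sections \ref{S.class}--\ref{S.mantle}, and theorem \ref{T.GAintro} in section \ref{S.GA}.

\section{Some background on grounds and truth}\label{S.background}

An \emph{inner model} of $V$ is a transitive submodel of $V$ that has the same ordinals and satisfies $\ZFC$. We do not assume that it is definable. Definability always allows set parameters. Our models may be ill-founded,, and except in theorem \ref{T.classless} they are countable, so that generic filters exist.

An inner model $W$ is a \emph{class-forcing ground} of $V$ if there are a forcing notion $\P$, definable in $W$ and with definable forcing relations there, and a filter $H\of\P$ meeting the dense classes definable in $W$, such that $V=W[H]$. Thus the sets of $V$ are exactly the values by $H$ of the names in $W$. This is the notion used in \cite{HR17}.

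An inner model $W$ has the \emph{$\delta$-cover property} in $V$ if every subset of $W$ of size less than $\delta$ in $V$ is contained in a set of size less than $\delta$ in $W$. It has the \emph{$\delta$-approximation property} if a set $X\in V$ with $X\of W$ belongs to $W$ whenever $X\cap a\in W$ for all $a\in W$ of size less than $\delta$ in $W$. In both cases it suffices to consider sets of ordinals. We call $W$ a \emph{pseudo-ground} if it has both properties for some regular $\delta$ with $(\delta^+)^W=\delta^+$. By an argument of Hamkins, the pseudo-grounds are uniformly definable in $V$; see \cite{Lav07,FHR15}.

We use three standard facts about forcing.

\begin{fact}[{\cite{Gri75}; see also \cite[15.43]{Jec03}}]\label{F.quotient}
If $d$ is $L$-generic for a poset $\C\in L$ and $K=L[Y]$ for a set of ordinals $Y\in L[d]$, then $K$ is a set-forcing extension of $L$, and $d$ is $K$-generic for a suborder $\C_K\in K$ of $\C$.
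\end{fact}

\begin{fact}[{\cite[lemma 13]{Ham03}}]\label{F.closure}
If $\P$ is nontrivial of size at most $\lambda$ and forces that $\dot\Q$ is ${\leq}\lambda$-closed, then the ground model has the $\lambda^+$-approximation property in the extension by $\P*\dot\Q$.
\end{fact}

\begin{fact}\label{F.definable}
A class forcing that is the union of a definable increasing $\Ord$-sequence of set-sized complete suborders has definable forcing relations.
\end{fact}

For the last fact, the atomic forcing relation can be computed in any one of the suborders that contains the relevant names and condition, and the atomic case suffices \cite{GHHSW20}.

A \emph{truth class} for the $L$ of a given model is a class of pairs $\langle\varphi,\vec a\rangle$ obeying Tarski's recursive conditions for satisfaction in $\langle L,\in\rangle$, either for all formulas or for all formulas of length less than some nonstandard $n$. A truth class is correct about standard formulas, so by Tarski's theorem it is not definable in $L$.

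If $\ZFC$ is consistent, then there is a countable model $\langle L,\in,\Tr\rangle$ of $\ZFC+V{=}L$, with the axiom schemes extended to the new predicate, in which $\Tr$ is a truth class. This follows by compactness, since truth for formulas of any fixed standard length is definable. If $\kappa$ is inaccessible, then there is a transitive such model, obtained by collapsing a countable elementary substructure of $L_\kappa$ with its satisfaction relation. Using the $L$-order we may code $\Tr$ by an unbounded class of ordinals.

Here is the key observation of \cite{HR17}, in the form we need.

\begin{lemma}[Hamkins and Reitz]\label{L.truth}
If a truth class for $L$ is definable in $V$, then it is definable in every class-forcing ground of $V$. In particular, it is not definable in any set-forcing extension of $L$.
\end{lemma}

\begin{proof}
Let $V=U[H]$, and suppose that $\psi(\cdot,\sigma^H)$ defines the truth class $\Tr$. Choose $p\in H$ forcing that $\psi(\cdot,\sigma)$ obeys Tarski's conditions for $L$ on the relevant formulas. The instances $z=\langle\varphi,\vec a\rangle$ for which $p$ does not decide $\psi(\check z,\sigma)$ form a definable class in $U$. Suppose that there is one, and take $\varphi$ as short as possible.

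The formula $\varphi$ is not atomic, since atomic truth is absolute. It is not a negation or a conjunction, since then its value is fixed by shorter instances, which $p$ decides. So $\varphi$ is $\forall v\,\chi$, and $p$ decides each instance of $\chi$. Forcing adds no ordinals and hence no constructible sets. Thus $p$ forces $\varphi$ to be false if it forces some instance of $\chi$ to be false, and otherwise it forces $\varphi$ to be true. This is a contradiction.

So $p$ decides every instance, and $\Tr=\{z\mid p\forces\psi(\check z,\sigma)\}$ is definable in $U$. The last assertion follows by taking $U=L$.
\end{proof}

The lemma already suggests that directedness should fail. If one performs the coding of \cite{HR17} twice, mutually generically, then the two resulting models meet in $L$, which cannot define truth. But this says nothing about pseudo-grounds, and the intersection is a model of $\ZFC$. We need finer control.

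\section{The construction}\label{S.construction}

Fix a countable model $\langle L,\in,T\rangle$ of $\ZFC+V{=}L$ in the expanded language, where $T$ is an unbounded class of ordinals. Fix also $k\in\{1,2\}$. We shall use $k=1$ for class-forcing grounds and $k=2$ for pseudo-grounds.

We take the coding points $\delta_\alpha=\aleph_{\omega(\alpha+1)+1}$ of \cite{HR17}, and call the $\delta_\alpha$ with $\alpha\in T$ the \emph{levels}. A \emph{column} is a pair $x=(\lambda,\xi)$, where $\lambda=\lambda_x$ is a level and $\xi<\lambda$. Let $F_\lambda$ be the set of continuous functions from $2^\omega$ to the discrete space $\lambda$. Each such function is given by a finite table, so it can be evaluated at any real in any extension.

Define in $\langle L,\in,T\rangle$ a forcing $\Q$ that adds three functions:
\begin{itemize}
\item $g^0$ and $g^1$, each assigning to every column $x$ an element of $F_{\lambda_x}$;
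\item $B$, assigning a value $B(x,\eta)<k$ to every column $x$ and every $\eta<\lambda_x$.
\end{itemize}
A condition is a triple $(f_0,f_1,b)$ of set-sized partial functions of these kinds, having fewer than $\lambda$ entries on each level $\lambda$, with Easton support on the levels. The order is extension. So $\Q$ is an Easton product of Cohen forcings. A set of columns is \emph{small} if it is the domain of $f_0$ for some condition. We write $B_x$ for the function $B(x,\cdot)$, and we use a subscript $\theta$ for restriction to the levels below $\theta$. When $k=1$, the function $B$ carries no information.

Let $d$ be $L$-generic for Cohen forcing $\C$, and let $G\of\Q$ be generic over $\langle L[d],\in,T\rangle$. By the usual Easton analysis, $L[d][G]$ satisfies $\ZFC$ with predicates for $T$ and $G$, it satisfies $\GCH$, and it has the same cofinalities as $L$. In this model:
\begin{itemize}
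\item every countable set of ordinals is covered by a countable set in $L$;
\item every subset of $\omega_1$ lies in $L[d]$;
\item if $\lambda=\delta_\alpha$ with $\alpha\notin T$, then every function from $\lambda$ to $\lambda$ lies in $L[d][G_\lambda]$, and $|\Q_\lambda|<\lambda$.
\end{itemize}

Fix reals $c_0,c_1\in 2^\omega\cap L[d]$, neither of which is constructible from the other. For $i<2$ put
\[
h^i(x)=g^i(x)(c_i),\qquad B^i=B\restr\{(x,\eta)\mid h^i(x)\leq\eta<\lambda_x\}.
\]
Thus $B^i$ is obtained by erasing each column of $B$ below the height $h^i(x)$. The models we want are
\[
W_i=L[c_i,h^i,B^i],\qquad V=L[A],\quad\text{where }A=(d,h^0,h^1,B^0,B^1).
\]
These are relatively constructible inner models of $L[d][G]$, so they satisfy $\ZFC$. Every set in $V$ lies in some $L[A_\theta]$, and similarly for $W_i$.

Notice that $g^0$, $g^1$ and $B$ are not among the generators of $V$. Each single column $B_x$ nevertheless belongs to both $W_0$ and $W_1$, since its proper initial segments are in $L$. Also, $W_i\of L[c_i][G]$, and $L[c_i][G]\cap L[d]=L[c_i]$ by mutual genericity. It follows that
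\begin{equation}\label{E.reals}
\text{the reals of $W_i$ are exactly those of $L[c_i]$.}
\end{equation}
In particular, $c_1\notin W_0$ and $c_0\notin W_1$.

Call $K$ \emph{intermediate} if $K=L[Y]$ for some set of ordinals $Y\in L[d]$. The next lemma is the heart of the construction. The passage from $g^i$ to $h^i$ is a form of termspace forcing, and the mixing argument is in the spirit of the proofs of fact \ref{F.closure} by Hamkins and Mitchell \cite{Ham03,Mit06}.

\begin{lemma}\label{L.main}
Suppose that $K$ is intermediate and that $X\in V$ is a set of ordinals such that $X\cap a\in K$ for every countable $a\in L$.
\begin{enumerate}
\item If $K=L[c_i]$, then $X\in W_i$.
\item If $c_0,c_1\notin K$, then $X\in K[\langle B_x\mid x\in e\rangle]$ for some small set $e$ of columns. In particular, $X\in K$ when $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By fact \ref{F.quotient} and the product lemma, $G\times d$ is $K$-generic for $\Q\times\C_K$. Choose $\theta$ with $X\in L[A_\theta]$. Only the levels below $\theta$ will matter, so for this proof we write $\Q$, $G$ and $A$ for $\Q_\theta$, $G_\theta$ and $A_\theta$. All the forcing is now set forcing.

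We show first that $X\in K[G]$. Let $\sigma\in K[G]$ be a $\C_K$-name for $X$. If $X\notin K[G]$, then for each condition $s\in d$ there is an ordinal $\nu_s$ whose membership in $\sigma$ is not decided by $s$. Cover these countably many ordinals by a countable $a\in L$. Since $X\cap a\in K$, some $s\in d$ decides $\sigma\cap a$, contrary to $\nu_s\in a$.

So $X=\tau^G$ for some $\Q$-name $\tau\in K$. Also, $X$ is the $\zeta$th set in the canonical order of $L[A]$, for some $\zeta$. Fix $\C_K$-names in $K$ for the reals $c_0$ and $c_1$. Then every $K$-generic $G'\times d'$ determines a tuple $A(G',d')$, by the recipe that gives $A=A(G,d)$. Choose $(q,s)\in G\times d$ forcing over $K$ that $\tau$ is the $\zeta$th set of $L[A(\dot G,\dot d)]$. By density we may assume that $q=(f_0,f_1,b)$ has the following form:
\begin{equation}\label{E.neat}
\begin{gathered}
\text{$f_0$ and $f_1$ have the same domain $e$, and $(x,\eta)\in\dom b$}\\
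\text{whenever $x\in e$ and $\eta$ is below some value of $f_0(x)$ or $f_1(x)$.}
\end{gathered}
\end{equation}

For $q'\leq q$, let $G[q']$ be the result of overwriting $G$ by $q'$ on the domain of $q'$. Call these filters the \emph{variants} of $G$. The restriction of $G$ to the domain of $q'$ is a condition in $L$, so $G[q']$ is the image of $G$ under an automorphism of $\Q$ in $L$. Hence every variant is $K$-generic, contains $q$, and generates the model $K[G]$. By the choice of $(q,s)$, for any variants $G',G''$ and any $K[G]$-generic $d'$ containing $s$, we have
\begin{equation}\label{E.same}
A(G',d')=A(G'',d')\quad\Longrightarrow\quad\tau^{G'}=\tau^{G''}.
\end{equation}

\begin{claim*}
If $c_i\notin K$ and two variants $G',G''$ differ only in their $g^i$-parts, then $\tau^{G'}=\tau^{G''}$.
\end{claim*}

Since $c_i\notin K$, the condition $s$ fails to decide some bit $\dot c_i(n)$. Choose $K[G]$-generic filters $d^0$ and $d^1$ containing $s$, which give this bit the values $0$ and $1$ respectively. Let $g'$ and $g''$ be the $g^i$-parts of the two variants, and define
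\[
g^*(x)(y)=\begin{cases}g'(x)(y)&\text{if }y(n)=0,\\ g''(x)(y)&\text{if }y(n)=1.\end{cases}
\]
Each $g^*(x)$ is continuous. The functions $g'$ and $g''$ agree with $f_i$ on $e$, and they agree with $g^i$ outside a small set, on which both of their restrictions lie in $L$. So replacing $g'$ by $g^*$ in $G'$ gives another variant $G^*$. By construction,
\[
A(G',d^0)=A(G^*,d^0)\qquad\text{and}\qquad A(G^*,d^1)=A(G'',d^1).
\]
Two applications of \eqref{E.same} prove the claim.

Now let $q'=(f_0',f_1',b')\leq q$. Let $e'$ be the small set of columns outside $e$ that are mentioned in $q'$. For $x\in e'$, let $\gamma(x)<\lambda_x$ be the least ordinal above all $\eta$ with $(x,\eta)\in\dom b'$. To \emph{raise} $g^i$ in a variant is to replace $g^i(x)$, for every $x\in e'$, by the constant function with value $\gamma(x)$. The result is again a variant, and if $c_i\notin K$, then by the claim the value of $\tau$ is unchanged.

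Suppose that the $B$-parts of $G$ and $G[q']$ differ only on columns outside $e$. If we raise $g^i$ in both, then the two resulting variants have the same $g^i$, and all the differences in $B$ lie below the new heights $h^i$. They therefore have the same $h^i$ and the same $B^i$.

For statement (2), call $q'\leq q$ \emph{acceptable} if $b'$ agrees with $B$ on the columns in $e$. Given an acceptable $q'$, raise both $g^0$ and $g^1$ in $G$ and in $G[q']$. This does not affect the values of $\tau$, and the resulting variants give the same tuple $A$ when combined with $d$. By \eqref{E.same}, we get $\tau^{G[q']}=\tau^G=X$. Since $q'\in G[q']$, and since every condition of $G$ below $q$ is acceptable, it follows that
\begin{equation}\label{E.define}
X=\{\nu\mid q'\forces\check\nu\in\tau\text{ for some acceptable }q'\leq q\}.
\end{equation}
The forcing relation here belongs to $K$. So this defines $X$ in $K[\langle B_x\mid x\in e\rangle]$.

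For statement (1), assume by symmetry that $K=L[c_0]$, so that $c_1\notin K$. This time call $q'\leq q$ acceptable if $f_0'(x)(c_0)=h^0(x)$ for all $x\in\dom f_0'$, and $b'$ agrees with $B^0$ on their common domain. For such $q'$, the filters $G$ and $G[q']$ give the same $h^0$ and $B^0$. If their $B$-parts differ at $(x,\eta)$, then $\eta<h^0(x)$ and $(x,\eta)\notin\dom b$, and so $x\notin e$ by \eqref{E.neat}. Raise $g^1$ in both. This does not affect the values of $\tau$, and the resulting variants again give the same tuple $A$ when combined with $d$. So $\tau^{G[q']}=X$, and \eqref{E.define} holds as before. Acceptability now refers only to $c_0$ and to the restrictions of $h^0$ and $B^0$ below $\theta$. Therefore $X\in W_0$.
\end{proof}

The lemma has two consequences, which hold for both values of $k$.

\begin{theorem}\label{T.pseudo}
The models $W_0$ and $W_1$ are pseudo-grounds of $V$, with $\delta=\omega_1$.
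\end{theorem}

\begin{proof}
All three models have the cardinals of $L$, and countable sets of ordinals are covered by countable sets in $L$. For the approximation property, let $X\in V$ be a set of ordinals with $X\cap a\in W_i$ for every countable $a\in W_i$. If $a\in L$ is countable, then $X\cap a$ is coded by a real of $W_i$ using an enumeration of $a$ in $L$. So $X\cap a\in L[c_i]$ by \eqref{E.reals}, and lemma \ref{L.main}(1) gives $X\in W_i$.
\end{proof}

\begin{theorem}\label{T.dichotomy}
Suppose that $U$ is an inner model of $V$ containing neither $c_0$ nor $c_1$.
\begin{enumerate}
\item If $k=1$, then $U$ is a set-forcing extension of $L$.
\item If $k=2$, then on every level there is a column $x$ with $B_x\notin U$.
\end{enumerate}
\end{theorem}

\begin{proof}
The model $U$ has the same cardinals as $V$, and $V$ has only $\aleph_1$ reals. So some $Y\of\omega_1$ in $U$ codes all the reals of $U$. We have $Y\in L[d]$, and thus $K=L[Y]$ is intermediate. Since $K\of U$, neither $c_0$ nor $c_1$ is in $K$. If $X\in U$ is a set of ordinals and $a\in L$ is countable, then $X\cap a$ is coded by a real of $U$, and so it lies in $K$. Hence lemma \ref{L.main}(2) applies to every set of ordinals in $U$.

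If $k=1$, then all these sets lie in $K$. Since $U$ satisfies the axiom of choice, we get $U=K$, which is a set-forcing extension of $L$ by fact \ref{F.quotient}.

If $k=2$, fix a level $\lambda$. Using choice in $U$, let $X\in U$ be a set of ordinals coding all the functions from $\lambda$ to $2$ in $U$. Then $X\in K[\langle B_x\mid x\in e\rangle]$ for some small $e$. Take a column $x$ on level $\lambda$ that is not in $e$. By the product lemma, $B_x$ is generic over that model and does not belong to it. So $B_x\notin U$.
\end{proof}

\section{The main theorem for class-forcing grounds}\label{S.class}

We now bring in truth. Let $T$ code a truth class $\Tr$, as in section \ref{S.background}, and perform the construction with $k=1$. We may ignore $B$ and write $\Q=\Q^0\times\Q^1$ and $G=G^0\times G^1$, where $G^i$ gives the function $g^i$.

\begin{theorem}\label{T.class}
In this situation, $W_0$ and $W_1$ are class-forcing grounds of $V$. Every class-forcing ground of $V$, of $W_0$ or of $W_1$ contains $c_0$ or $c_1$. Consequently, no such ground is contained in $W_0\cap W_1$.
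\end{theorem}

\begin{proof}
We check first that $T$, and hence $\Tr$, is definable in each of the three models. Let $N$ be $W_i$ or $V$, and let $\lambda=\delta_\alpha$. We claim that $\alpha\in T$ if and only if $N$ has a function from $\lambda$ to $\lambda$ that is not in $L[c_i]$, but all of whose proper initial segments are in $L[c_i]$.

If $\alpha\in T$, then $\xi\mapsto h^i(\lambda,\xi)$ is such a function. Its initial segments are obtained by evaluating sequences from $L$ at $c_i$, and a density argument using constant functions shows that it is not in $L[d]$. If $\alpha\notin T$, then any such function would lie in $L[d][G_\lambda]$, an extension of $L[c_i]$ by forcing of size less than $\lambda$. A single condition would then decide unboundedly many of its initial segments, placing it in $L[c_i]$. This proves the claim.

Next, let $U$ be a class-forcing ground of one of the three models. By lemma \ref{L.truth}, the class $\Tr$ is definable in $U$, and so $U$ is not a set-forcing extension of $L$. By theorem \ref{T.dichotomy}(1), it contains $c_0$ or $c_1$. Neither of these reals belongs to $W_0\cap W_1$.

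It remains to show that $W_0$ is a class-forcing ground of $V$, the case of $W_1$ being symmetric. Let $K=L[c_0]$, and fix a $\C_K$-name $\dot c_1\in K$ for $c_1$. Let $\R$ have the same conditions as $\C_K\times\Q^1$, but with the following coarser preorder. We put $(s',f')\leq_\R(s,f)$ if $s'\leq s$, $\dom f\of\dom f'$, and $s'$ forces over $K$ that
\[
f'(x)(\dot c_1)=f(x)(\dot c_1)\quad\text{for all }x\in\dom f.
\]
Since $T$ is definable in $W_0$, so is $\R$. Each $\R_\theta$ is a complete suborder of $\R$: if $(s',f')\in\R_\theta$ is below the restriction of $(s,f)$ to the levels below $\theta$, then we get a common extension by adjoining the rest of $f$ to $f'$. By fact \ref{F.definable}, $\R$ has definable forcing relations in $W_0$.

Let $H$ be the upward closure in $\R$ of $d\times G^1$. This is a filter, and
\begin{equation}\label{E.H}
H=\{(s,f)\mid s\in d\text{ and }f(x)(c_1)=h^1(x)\text{ for all }x\in\dom f\}.
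\end{equation}
For the nontrivial inclusion, note that $g^1\restr\dom f$ belongs to $L$. If it gives the same values at $c_1$ as $f$ does, then some $s'\leq s$ in $d$ forces this.

To see that $H$ is generic, let $D\of\R$ be dense and definable in $W_0$. Given $(s,f)$, choose $(s',f')\leq_\R(s,f)$ in $D$. Let $f''$ agree with $f$ on $\dom f$ and with $f'$ elsewhere. Then $(s',f'')$ is below $(s,f)$ in the product order, and it is below $(s',f')$ in $\R$. So the conditions lying $\R$-below a member of $D$ are dense in the product $\C_K\times\Q^1$. This class is definable in $\langle K[G^0],\in,T,G^0\rangle$, because $W_0$ is definable there, and $d\times G^1$ is generic over that structure by the product lemma. Therefore $H$ meets $D$.

Finally, \eqref{E.H} shows that $H\cap\R_\theta$ and the pair $(d,h^1_\theta)$ can be recovered from each other over $W_0$. So $W_0[H\cap\R_\theta]$ is contained in $V$ and contains $A_\theta$. Taking the union over $\theta$ gives $W_0[H]=V$.
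\end{proof}

This proves statement (1) of the main theorem, for instance with $c_0$ and $c_1$ the two halves of $d$. By theorem \ref{T.pseudo} the two grounds are definable in $V$, so the failure of directedness is not due to undefinable grounds. If we begin with a transitive model carrying a truth class, then all the models are transitive.

\section{Pseudo-grounds}\label{S.pseudo}

For statement (2) of the main theorem, begin with any countable model of $\ZFC+V{=}L$ and perform the construction with $T=\Ord$ and $k=2$.

\begin{theorem}\label{T.pseudoDDG}
In this situation, $W_0$ and $W_1$ are pseudo-grounds of $V$. Every inner model of $V$, of $W_0$ or of $W_1$ that has the $\delta$-approximation property there, for any $\delta$, contains $c_0$ or $c_1$. Consequently, no pseudo-ground of any of these models is contained in $W_0\cap W_1$.
\end{theorem}

\begin{proof}
The first assertion is theorem \ref{T.pseudo}. Suppose that $U$ has the $\delta$-approximation property in one of the three models. Take a level $\lambda\geq\delta$ and any column $x$ on that level. The set $Z=\{\eta<\lambda\mid B_x(\eta)=1\}$ belongs to all three models, and its proper initial segments are in $L\of U$. If $a\in U$ has size less than $\delta$, then $a\cap\lambda$ is bounded in the regular cardinal $\lambda$, and so $Z\cap a\in U$. By the approximation property, $Z\in U$.

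Thus $U$ contains $B_x$ for every column $x$ on level $\lambda$. By theorem \ref{T.dichotomy}(2), it contains $c_0$ or $c_1$.
\end{proof}

The two models $W_i$ satisfy the definition of pseudo-ground in its strictest form, while the proof that nothing lies below both uses only the approximation property. So the result does not depend on whether one includes the cover property or the condition on $\delta^+$ in the definition.

\section{The mantle}\label{S.mantle}

So far the reals $c_0$ and $c_1$ have been almost arbitrary. We now choose them so that $L[c_0]\cap L[c_1]$ is badly behaved. It is well known that the intersection of two models of $\ZFC$ need not be a model of $\ZF$. For set-forcing grounds this causes no harm, since by Usuba's theorem there is always a further ground below the intersection. In our models there is none.

\begin{theorem}\label{T.mantle}
For a suitable choice of $c_0$ and $c_1$, the intersection of all class-forcing grounds of the model in theorem \ref{T.class} does not satisfy that $P(\omega)$ exists. The same is true of the pseudo-mantle of the model in theorem \ref{T.pseudoDDG}.
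\end{theorem}

\begin{proof}
Split $d$ into mutually generic Cohen subsets $u_0,u_1,r_0,r_1,r_2,\ldots$ of $\omega$. Let $c_i$ be a real coding $u_i$ together with $\langle r_n\mid n\in u_i\rangle$. By mutual genericity, $r_n\in L[c_i]$ if and only if $n\in u_i$. Moreover, $u_{1-i}$ is Cohen generic over $L[c_i]$, and $u_i$ is infinite, so that $u_0\cap u_1\notin L[c_i]$. In particular, neither of $c_0,c_1$ is constructible from the other.

Let $M$ be the intersection in question. Every model contributing to it contains $c_0$ or $c_1$, and both $W_0$ and $W_1$ contribute. So
\[
L[c_0]\cap L[c_1]\ \of\ M\ \of\ W_0\cap W_1.
\]
By \eqref{E.reals}, it follows that $r_n\in M$ if and only if $n\in u_0\cap u_1$. Suppose that $E=P(\omega)\cap M$ were an element of $M$. Then $E\in W_0$, and hence
\[
u_0\cap u_1=\{n\in u_0\mid r_n\in E\}\in W_0.
\]
By \eqref{E.reals} again, this real would lie in $L[c_0]$, a contradiction.
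\end{proof}

This completes the proof of the main theorem. It also shows that the pseudo-mantle can change on passing to a pseudo-ground. By theorem \ref{T.pseudoDDG}, the real $c_0$ belongs to the pseudo-mantle of $W_0$, but it is not in the pseudo-mantle of $V$.

\section{The ground axiom}\label{S.GA}

The preceding models have many grounds. If we iterate instead of taking products, then the truth predicate excludes all of them. We use an iteration of the kind that Hamkins, Reitz and Woodin \cite{HRW08} used for the set-forcing ground axiom.

Let $\langle L,\in,T\rangle$ be as in section \ref{S.construction}. Let $\P_T$ be the Easton-support iteration that adds a Cohen subset of $\delta_\alpha$ for each $\alpha\in T$, using at each stage the Cohen forcing of the extension built so far. Let $V_T=L[G]$ be a generic extension by $\P_T$. The iteration preserves $\ZFC$, cofinalities and $\GCH$. For $\lambda=\delta_\alpha$, the part below $\lambda$ has a dense subset of size less than $\lambda$, the part up to and including $\lambda$ has one of size at most $\lambda$, and the remainder is ${\leq}\lambda^+$-closed.

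It follows that $\alpha\in T$ if and only if $V_T$ has a subset of $\delta_\alpha$ that is not constructible from any bounded subset of $\delta_\alpha$. So $T$ is definable in $V_T$.

\begin{lemma}\label{L.inner}
The model $V_T$ satisfies the following first-order statement.
\begin{itemize}
\item[$(*)$] The $\GCH$ holds, and the cardinals are those of $L$. For every set of ordinals $Z$ there is an infinite cardinal $\lambda$ such that, whenever $Y\of\lambda^+$ and $Z\notin L[Y]$, the model $L[Y]$ is a set-forcing extension of $L$ and has the $\lambda^+$-approximation property.
\end{itemize}
In any model of $\ZFC+(*)$, every proper inner model has the form $L[Y]$ and is a set-forcing extension of $L$.
\end{lemma}

\begin{proof}
Given $Z$, choose $\lambda=\delta_\alpha$ with $Z\in L[G_{\leq\lambda}]$. Any $Y\of\lambda^+$ lies in $L[G_{\leq\lambda}]$. By fact \ref{F.quotient}, $L[Y]$ is a set-forcing extension of $L$, and $L[G_{\leq\lambda}]$ is an extension of $L[Y]$ by forcing of size at most $\lambda$. If $Z\notin L[Y]$, then this forcing is nontrivial below some condition in the generic filter. It is followed by ${\leq}\lambda$-closed forcing, and every set in $V_T$ is added by a set-sized initial part of the iteration. So fact \ref{F.closure} gives the approximation property.

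Now let $U$ be a proper inner model of a model of $\ZFC+(*)$. Choose a set of ordinals $Z\notin U$, and let $\lambda$ be as in $(*)$. Since $U$ has the same cardinals as the whole model, some $Y\of\lambda^+$ in $U$ codes $P(\lambda)^U$. Then $L[Y]\of U$, so $Z\notin L[Y]$. Suppose that $X\in U$ is a set of ordinals and that $a$ has size at most $\lambda$ in $L[Y]$. Then $X\cap a$ is coded by a subset of $\lambda$ in $U$, and so $X\cap a\in L[Y]$. By the approximation property, $X\in L[Y]$. Therefore $U=L[Y]$.
\end{proof}

Lemmas \ref{L.truth} and \ref{L.inner} together give models of $\GAc$ other than $L$.

\begin{theorem}\label{T.GA}
If a truth class for $L$ is definable in $\langle L,\in,T\rangle$, then $V_T$ is not a class-forcing extension of any proper inner model.
\end{theorem}

\begin{proof}
The truth class is definable in $V_T$, and hence in every class-forcing ground of $V_T$. But a proper inner model is a set-forcing extension of $L$, where no truth class is definable.
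\end{proof}

In the other direction, suppose that $T$ is generic over $L$ for the forcing $2^{<\Ord}$. Then $L$ is a class-forcing ground of $V_T$, as observed for products in \cite[section 4]{HR17}. The forcing consists of the pairs $(t,p)$, where $t\in 2^{<\Ord}$ and $p$ is a condition in the part of the iteration determined by $t$. The pairs in which $t$ has length at most $\gamma$ form a complete suborder, so fact \ref{F.definable} applies. We show that no sentence can separate these two cases. The proof interleaves coding with genericity, in the manner of Friedberg's jump inversion theorem.

\begin{theorem}\label{T.sentence}
Let $\langle L,\in,\Tr\rangle$ be a countable model with a truth class, as in section \ref{S.background}. For every sentence $\varphi$ there are two countable models of $\ZFC$ with constructible universe $L$ that agree about $\varphi$, one of which satisfies $\GAc$ while the other does not. They are transitive if $L$ is.
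\end{theorem}

\begin{proof}
Let $T_1$ be generic over $L$ for $2^{<\Ord}$, and form $V_{T_1}$, which does not satisfy $\GAc$. Replacing $\varphi$ by its negation if necessary, assume that $V_{T_1}\models\varphi$. Then $\langle L,\in,T_1\rangle\models\psi(p)$ for some $p$, where $\psi(p)$ is the first-order assertion that $p$ is a condition of $\P_T$ forcing $\varphi$.

Consider the classical forcing relation for $2^{<\Ord}$, for formulas with parameters from $L$ and a predicate $\dot T$. Here $t\forces\nu\in\dot T$ means $t(\nu)=1$, and the other atomic formulas are forced when true. A condition forces a conjunction when it forces both conjuncts, forces $\exists v\,\chi(v)$ when it forces $\chi(a)$ for some $a\in L$, and forces $\neg\chi$ when no extension forces $\chi$.

For each subformula $\chi$ of $\psi$ and each $\vec a$, the conditions forcing either $\chi(\vec a)$ or $\neg\chi(\vec a)$ form a dense class. Since $\psi$ has only finitely many subformulas, these classes can be listed in a sequence $\langle D_\nu\mid\nu\in\Ord\rangle$ definable in $L$. Suppose that a class $T$ has all its initial segments in $L$ and meets every $D_\nu$. Then by induction on subformulas, $\langle L,\in,T\rangle\models\chi(\vec a)$ if and only if some initial segment of $T$ forces $\chi(\vec a)$. In particular, some initial segment $t_0$ of $T_1$ forces $\psi(p)$.

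Let $S$ be the unbounded class of ordinals coding $\Tr$. Working in $\langle L,\in,\Tr\rangle$, define conditions $t_\nu$ by recursion, starting with $t_0$ and taking unions at limits. To obtain $t_{\nu+1}$, first append to $t_\nu$ one bit recording whether $\nu\in S$, and then take the $L$-least extension in $D_\nu$. Let $T_2$ be the class with characteristic function $\bigcup_\nu t_\nu$. This class is unbounded, and $\langle L,\in,T_2\rangle$ satisfies $\ZFC$ in the expanded language. It meets every $D_\nu$ and extends $t_0$, so $\langle L,\in,T_2\rangle\models\psi(p)$.

The recursion can be repeated in $\langle L,\in,T_2\rangle$, since the bit appended at stage $\nu$ can be read from $T_2$ at the length of $t_\nu$. Hence $S$ and $\Tr$ are definable in that structure. Form $V_{T_2}$ using a generic filter containing $p$. It satisfies $\varphi$, and it satisfies $\GAc$ by theorem \ref{T.GA}.
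\end{proof}

If uncountable models are allowed, then even a complete first-order theory does not settle $\GAc$. A model is \emph{rather classless} if every subclass whose intersection with each set is a set is definable. By a theorem of Keisler and Shelah \cite{Kei74,She78}, every countable model of $\ZFC$ has a rather classless elementary extension.

\begin{theorem}\label{T.classless}
If $\ZFC$ is consistent, then there are models $V\prec M$ of $\ZFC$ such that $\GAc$ fails in $V$ and holds in $M$.
\end{theorem}

\begin{proof}
Let $V=V_T$ for $T=\Ord$, so that $L$ is a proper class-forcing ground of $V$. The tails of the iteration are weakly homogeneous. So any set of ordinals that is ordinal definable from a parameter in $L[G_{\leq\lambda}]$ lies in $L[G_{\leq\lambda}]$. Thus $V$ satisfies that there is no set $z$ from which every set is ordinal definable.

Let $M$ be a rather classless elementary extension of $V$. Suppose that $M=U[H]$ for a proper class-forcing ground $U$. Since $M$ satisfies $(*)$, we have $U=L[Y]$ for some set $Y$. For each $x\in U$, the set $H\cap x$ is the value of a name and so belongs to $M$. It follows that $H$ meets every set of $M$ in a set, and so $H$ is definable in $M$ from some parameter $w$. Every set of $M$ is the value by $H$ of a name in $L[Y]$, and is therefore ordinal definable from $(Y,w)$. This contradicts $V\prec M$.
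\end{proof}

Theorems \ref{T.sentence} and \ref{T.classless} establish theorem \ref{T.GAintro}.

\section{What the arguments do not show}

The two parts of the main theorem use different models. In the model of theorem \ref{T.class}, lemma \ref{L.main}(2) with $K=L$ shows that $L$ is a pseudo-ground. So the truth predicate, which prevents $L$ from being a class-forcing ground, is invisible to the cover and approximation properties. For a similar reason, that example does not address the more liberal notion of genericity in Friedman's theorem on the stable core \cite{Fri12}, where the ground model may be equipped with an additional predicate, such as $T$.

We have also relied throughout on the fact that every inner model contains $L$. The arguments do not apply as they stand over models with large cardinals, whose inner models need not contain the model over which we force.

\begin{question}
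Does some large cardinal hypothesis imply that the pseudo-grounds are downward directed, or that the pseudo-mantle satisfies $\ZFC$?
\end{question}

\end{document}
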